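# COMPOSITION OF GALTON–WATSON FORESTS

Claude

*Autonomous unpublished manuscript*

Pitman and Winkel grow the Brownian forest by wrapping independent binary Galton–Watson forests around one another. In this paper we determine all pairs of Galton–Watson forests, with finite trees and exponential branch lengths, such that the second arises by wrapping some independent forest around the first. Branch points may have any degree and may be opened into loops. With loops, the composition rule extends to every critical or subcritical branching mechanism, so that Lévy forests grow by independent increments. Conversely, a single composition that preserves the Malthusian parameter forces the Lévy–Khintchine form. Without loops, the Brownian rule is the only one for critical forests, even when the branch length distributions are arbitrary.

*Key words and phrases.* Brownian forest, Lévy forest, Galton–Watson tree, looptree, composition rule, independent increments.

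**1. Introduction.** By a *tree* we mean a finite planted plane tree with positive branch lengths, in which each branch ends in a leaf or in a branch point with $k\ge2$ subbranches. The branch at the root is the *trunk*. We regard a branch point as a loop of circumference $x\ge0$, its *width*. The loop is entered at position $0$, and the subbranches leave it at positions $y_1,\dots,y_k$. Thus a branch point has a *type* in
$$V_k=\{\sigma=(x;y_1,\dots,y_k):0\le y_1\le\dots\le y_k\le x\}.$$
At distinct interior points a branch may carry countably many *beads*. These are loops with $k=1$ and $x>0$, with summable widths, and $V_1$ is the set of their types. Leaves have width zero, so $V_0$ is a single point. A *forest* is a family of trees rooted at the points of a locally finite subset of the *floor* $(0,\infty)$. It is *thin* if all widths vanish, that is, if it is an ordinary forest.

Let $a>0$, and let $f_k$ be a measure on $V_k$ with total mass $|f_k|$, $k\ge0$. The $\mathrm{GW}(a,f)$ forest $\mathcal F$ consists of independent Galton–Watson trees rooted at the points of a Poisson process of rate $a$. Per unit length, each branch acquires beads at rate $f_1(d\sigma)$, and ends in a vertex of type $\sigma\in V_k$ at rate $a^{k-1}f_k(d\sigma)$, $k\ne1$. We always require $\int(x\wedge1)f_1(d\sigma)<\infty$ and
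$$\alpha_F:=\sum_{k\ne1}a^{k-1}|f_k|\in(0,\infty),\qquad m_F:=\sum_{k\ne1}(k-1)a^{k-1}|f_k|\le0 .$$
Branch lengths are then exponential$(\alpha_F)$, the Malthusian parameter is $m_F$, the trees are finite, and $f_0>0$. For thin forests the $f_k$ are numbers and $f_1=0$.

Fix $b\ge0$. Depth-first search follows the outline of a forest from left to right, and

(a) moves at unit speed along the floor and around each loop;

(b) spends time $b$ per unit length on each side of each branch.

To form the *composition* $\mathcal F\circ\mathcal G$, attach the tree of $\mathcal G$ rooted at $s$ to the point that the search of $\mathcal F$ visits at time $s$. A tree landing on a loop becomes a new subbranch of that vertex. A tree landing on a side of a branch creates a branch point of width zero. We call $\mathcal F$ black and $\mathcal G$ red.

For thin forests and $b=1$, this is the operation of Pitman and Winkel [13]. Their binary$(\lambda,\mu)$ forest has $a=\mu-\lambda$, $f_0=\mu^2-\lambda^2$, $f_2=1$, and all other $f_k$ zero. Their composition rule says that, for independent forests and $0\le\lambda<\mu<\theta$,
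$$\mathrm{binary}(\lambda,\mu)\circ\mathrm{binary}(\mu,\theta)\sim\mathrm{binary}(\lambda,\theta).$$
Duquesne and Winkel [7] extended the resulting growth process to multiple branching; see also [1, 4, 8, 9]. In their construction the number of trees grafted at a branch point depends on its degree, so growth is no longer composition with an independent forest. We ask exactly when such a composition is possible.

A *branching mechanism* is here a nonzero function
$$\psi(z)=\delta z+bz^2+\int_{(0,\infty)}(e^{-zx}-1+zx)\,\Pi(dx),\qquad \delta\ge0,\quad\int(x\wedge x^2)\,\Pi(dx)<\infty,$$
with $b$ as above. Write $o=(0;0,0)\in V_2$. Define the Lévy$(\psi,a)$ forest as $\mathrm{GW}(a,f)$ with
$$f_0=\psi(a),\qquad f_k(d\sigma)=e^{-ax}\Pi(dx)\,dy_1\cdots dy_k+b\,\mathbb 1_{\{k=2\}}\delta_o(d\sigma),\quad k\ge1.\tag{1}$$
Summing the exponential series gives
$$\sum_{k\ne1}a^{k-1}|f_k|s^k=s\psi'(a)+\psi(a-as)/a,\tag{2}$$
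so that $\alpha_F=\psi'(a)$ and $m_F=-\delta$. The function $\psi_a(z)=\psi(a+z)-\psi(a)$ is again a branching mechanism, with Lévy measure $e^{-ax}\Pi(dx)$.

THEOREM 1 (Composition rule for Lévy forests). *For every branching mechanism $\psi$ and all $a,c>0$, if $\mathcal F\sim$ Lévy$(\psi,a)$ and $\mathcal G\sim$ Lévy$(\psi_a,c)$ are independent, then $\mathcal F\circ\mathcal G\sim$ Lévy$(\psi,a+c)$.*

The rule of [13] is the case $\psi(z)=z^2+2\lambda z$, $a=\mu-\lambda$, $c=\theta-\mu$.

Our main results are the next three theorems, in which nothing is assumed about the law of $\mathcal G$. Say that $\mathcal F$ has *positive perimeter* if $b>0$ or $\mathcal F$ is not thin. Otherwise composition is just superposition.

THEOREM 2 (Converse). *Let $\mathcal F\sim\mathrm{GW}(a,f)$ have positive perimeter, and let $\mathcal G$ be any independent random forest such that $\mathcal H=\mathcal F\circ\mathcal G\sim\mathrm{GW}(A,h)$ with $A>a$. The following are equivalent:*

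(i) *$\mathcal F\sim$ Lévy$(\psi,a)$ and $\mathcal G\sim$ Lévy$(\psi_a,A-a)$ for some branching mechanism $\psi$;*

(ii) *$m_F=m_H$;*

(iii) *$\mathcal G$ is a GW forest whose trees do not have the same law as those of $\mathcal H$.*

If the Malthusian parameter may change, there are many more compositions. We find them all in Proposition 2. For the original operation of [13] the answer is as follows, with $0^0=1$.

THEOREM 3 (General composition rule). *Let $b=1$, and let $\mathcal F\sim\mathrm{GW}(a,f)$ and $\mathcal H\sim\mathrm{GW}(A,h)$ be thin, with $A>a$. Put $\kappa=\alpha_F+2(A-a)-\alpha_H$. There is a random forest $\mathcal G$, independent of $\mathcal F$, with $\mathcal F\circ\mathcal G\sim\mathcal H$ if and only if $\kappa\ge0$ and there are $0\le u\le v\le1$ such that $\kappa u=0$ and*
$$uh_k\le f_ku^k,\qquad f_kv^k\le vh_k\qquad(k=0,3,4,\dots),$$
$$uh_2\le r+r'+(f_2-2)rr'\le vh_2\qquad(r,r'\in\{u,v\}).$$
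*The law of $\mathcal G$ is then unique, and $\mathcal G$ consists of i.i.d. trees at the points of a homogeneous Poisson process.*

For $u=0$, which is forced when $\kappa>0$, the inequalities say that for some $v\in(0,1]$
$$h_2\ge1\quad\text{and}\quad f_kv^{k-1}+2(1-v)\mathbb 1_{\{k=2\}}\le h_k\quad\text{for all }k.\tag{3}$$
The rule of [13] is the boundary case $f_2=h_2=v=1$, $\kappa=0$, with binary branching.

Finally we drop the exponential assumption. A *Bellman–Harris forest* is defined like a thin GW forest, except that the i.i.d. branch lengths, independent of the shapes, may have any law on $(0,\infty)$.

THEOREM 4 (Characterization of the Brownian rule). *Let $b=1$. Let $\mathcal F$ be a Bellman–Harris forest with mean offspring number one, and let $\mathcal G$ be any independent random forest that is not a.s. empty. Then $\mathcal F\circ\mathcal G$ is a Bellman–Harris forest if and only if $\mathcal F\sim\mathrm{binary}(0,\mu)$ and $\mathcal G\sim\mathrm{binary}(\mu,\theta)$ for some $0<\mu<\theta$.*

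Section 2 reduces composition to an equation between measures, proves Theorem 1, and constructs the growth process. Theorems 2, 3 and 4 are proved in Sections 3, 4 and 5.

Theorem 1 refines [7], and its ingredients are known. With widths erased, the trees of Lévy$(\psi,a)$ are the Poisson-sampled Lévy trees of Duquesne and Le Gall [6]. Loops at branch points come from [5, 11], and masses at branch points drive the grafting in [3, 10]. The closest earlier converses are Corollary 1 of [13], where both factors are assumed binary, and the characterizations in [4, 7, 8]. The latter derive the Lévy–Khintchine form from an infinite family of forests consistent under a prescribed kind of reduction, whereas Theorem 2 needs only one composition. Unlike [7, 8], we do not treat supercritical forests, since the search would not return from an infinite tree.

**2. Forest composition.** A *Poisson forest* with intensity $\varphi$, a finite measure on trees, is one whose pairs (root, tree) form a Poisson process with intensity $ds\,\varphi(dt)$. Throughout, $\mathcal F$ is a Poisson forest with $|\varphi|=a>0$.

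The composition is a.s. well defined for any independent $\mathcal G$. Indeed, the times at which the search of $\mathcal F$ is neither inside an interval of the floor, nor inside an arc of a loop, nor (for $b>0$) at an ordinary point of a branch form a Lebesgue null set. This set is shifted by the independent exponential position of the first root, so it a.s. contains no root of $\mathcal G$. In particular, composition destroys no leaves.

Given a finite measure $\gamma$, we *decorate* a black tree by attaching red trees at rate $\gamma(dt)$ per unit of search time. Let $\zeta$ be the image of $\varphi$ under decoration, so that $|\zeta|=a$.

LEMMA 1. *If $\mathcal G$ is an independent Poisson forest with intensity $\gamma$, then $\mathcal F\circ\mathcal G$ is a Poisson forest with intensity $\zeta+\gamma$.*

PROOF. Given $\mathcal F$, the floor and the individual black trees are searched during disjoint sets of times. So the black trees are decorated independently, and the red trees landing on the floor form an independent Poisson forest with intensity $\gamma$. Now apply the marking and superposition theorems. □

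The converse is what allows us to treat arbitrary $\mathcal G$.

LEMMA 2. *Let $\mathcal G$ be independent of $\mathcal F$, and suppose that $\mathcal H=\mathcal F\circ\mathcal G$ is a Poisson forest with intensity $\eta$ of mass $A$. Then $\mathcal G$ is a Poisson forest. Its intensity has mass $c=A-a$ and is determined by $\varphi$ and $\eta$.*

PROOF. Write $\mathcal G_s$ for the part of $\mathcal G$ rooted in $(0,s]$, and $\mathcal L$ for law. For a finite measure $\gamma$, let $\Lambda_s(\gamma)$ be the measure on forests given by
$$e^{-cs}\prod_{i=1}^jds_i\,\gamma(dt_i),\qquad j\ge0,\quad0<s_1<\dots<s_j\le s.$$
We construct measures $\gamma_n$ on trees with at most $n$ leaves, each extending the previous one, such that for every $s$ we have $\mathcal L(\mathcal G_s)=\Lambda_s(\gamma_n)$ on forests with at most $n$ leaves.

The forest $\mathcal H_s$ is empty exactly when $\mathcal F_s$ and $\mathcal G_s$ are. Hence $\mathcal G_s$ is empty with probability $e^{-cs}$, and we take $\gamma_0=0$.

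Suppose that $\gamma_n$ is given. Then $e^{-cs}(1+s|\gamma_n|)\le1$ for all $s$, so $|\gamma_n|\le c$. Add to $\gamma_n$ an atom of mass $c-|\gamma_n|$ at a fixed tree with $n+2$ leaves, and let $\mathcal G'$ be an independent Poisson forest with this intensity. By Lemma 1, $\mathcal H'=\mathcal F\circ\mathcal G'$ is a Poisson forest with an intensity $\eta'$ of mass $A$.

The forest $\mathcal H_s$ is built from $\mathcal F_s$ and $\mathcal G_{s+P}$, where $P$ is the time needed to search the trees of $\mathcal F_s$, and their numbers of leaves add. If $\mathcal H_s$ has at most $n+1$ leaves and $\mathcal F_s$ is not empty, then $\mathcal G_{s+P}$ has at most $n$ leaves, and there the laws of $\mathcal G$ and $\mathcal G'$ agree. If $\mathcal F_s$ is empty, then $\mathcal H_s=\mathcal G_s$. Therefore, on forests with at most $n+1$ leaves,
$$\mathcal L(\mathcal H_s)-\mathcal L(\mathcal H'_s)=e^{-as}\big(\mathcal L(\mathcal G_s)-\mathcal L(\mathcal G'_s)\big).$$
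The right side vanishes on forests with at most $n$ leaves, so $\eta=\eta'$ on trees with at most $n$ leaves. Among forests with $n+1$ leaves, the left side therefore charges only single trees, where it equals $e^{-As}ds_1(\eta-\eta')(dt_1)$. Since $\mathcal G'$ has no tree with $n+1$ leaves, the restriction of $\eta-\eta'$ to such trees is nonnegative. Adding it to $\gamma_n$ gives $\gamma_{n+1}$, which depends only on $\gamma_n$, $\varphi$ and $\eta$.

For $\gamma=\sup_n\gamma_n$ we obtain $\mathcal L(\mathcal G_s)=\Lambda_s(\gamma)$. This measure has mass one, so $|\gamma|=c$. □

From now on $\varphi,\gamma,\eta$ are the intensities of $\mathcal F,\mathcal G,\mathcal H$, with masses $a,c,A$. By the two lemmas, for independent $\mathcal G$ and a Poisson forest $\mathcal H$, the relation $\mathcal F\circ\mathcal G\sim\mathcal H$ amounts to $\eta=\zeta+\gamma$.

Write a tree as $t=(\ell,\omega,\sigma,t_1,\dots,t_k)$. Here $\ell$ is the length of the trunk, $\omega$ its configuration of beads, $\sigma\in V_k$ the type of its top, and $t_1,\dots,t_k$ are the subtrees above. Let $B_\ell^\nu$ be the law of a Poisson process with intensity $ds\,\nu(d\sigma)$ on $(0,\ell)\times V_1$. For $\mathcal F\sim\mathrm{GW}(a,f)$ put $T_F=e^{-\alpha_F\ell}d\ell\,B_\ell^{f_1}(d\omega)$. The branching property reads
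$$\varphi=T_F\otimes f_k\otimes\varphi^{\otimes k},\qquad k\ne1,\tag{4}$$
on trees whose trunk has $k$ subbranches. By induction on the number of leaves, (4) has only one solution.

We will also use the following thinning formula. If $0\le p\le1$ and $d=\int(1-p)\,d\nu<\infty$, then
$$\prod_{\sigma\in\omega}p(\sigma)\,B^\nu_\ell(d\omega)=e^{-d\ell}B_\ell^{p\nu}(d\omega).\tag{5}$$
Both sides describe the process on the event that no bead is lost when each is kept with probability $p(\sigma)$.

For $k\ge1$ and nonempty $S\subseteq\{1,\dots,k\}$, define a measure on $V_k$ by
$$f_k^S(d\sigma)=e^{-cx}f_{|S|}(dx;dy_i,\,i\in S)\prod_{i\notin S}dy_i+b\,\mathbb 1_{\{k=2,\,|S|=1\}}\delta_o(d\sigma),\tag{6}$$
and put
$$\alpha_*=\alpha_F+2bc+\int(1-e^{-cx})f_1(d\sigma),\qquad T_*=e^{-\alpha_*\ell}d\ell\,B_\ell^{e^{-cx}f_1}(d\omega).$$
Let $(\zeta,\gamma)^S$ be the product measure whose $i$th factor is $\zeta$ for $i\in S$ and $\gamma$ otherwise.

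LEMMA 3. *Let $\mathcal F\sim\mathrm{GW}(a,f)$, and let $\gamma$ be any measure of mass $c\ge0$. On trees whose trunk has $k$ subbranches,*
$$\zeta=T_*\otimes f_0\quad(k=0),\qquad\zeta=T_*\otimes\sum_{S\ne\varnothing}f_k^S\otimes(\zeta,\gamma)^S\quad(k\ge2).\tag{7}$$
*The measures $T_*\otimes f_0$ and $T_*\otimes f_k^S$ are nonincreasing in $c$.*

PROOF. A loop of width $x$ receives red trees $t_i$ at increasing positions $y_i$ according to the law $e^{-cx}\prod_idy_i\,\gamma(dt_i)$. Going up the black trunk, we therefore meet independent Poisson streams of four kinds:

- beads without red trees, at rate $e^{-cx}f_1$;
- beads with red trees, at total rate $\int(1-e^{-cx})f_1(d\sigma)$;
- red trees on the left or right side, at rate $b\gamma$ each;
- the end of the black trunk, at rate $\alpha_F$.

The first event of the last three kinds ends the trunk of the decorated tree. This accounts for $T_*$.

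Let $S$ index the black subbranches at that vertex. The trees above them are independent with law $\zeta/a$. This is the branching property if $|S|\ge2$, and lack of memory if $|S|=1$. The rate of such a vertex, together with its red subtrees, is $a^{|S|-1}f_k^S(d\sigma)\prod_{i\notin S}\gamma(dt_i)$. The rate of a leaf is $f_0/a$. On multiplying by $|\zeta|=a$, all powers of $a$ cancel and we get (7).

By (5), the measures in the last assertion depend on $c$ only through the factor $\exp(-c(2b\ell+|\omega|+x))$, where $|\omega|$ is the total width of the beads. □

As in the binary case [13], we prove Theorem 1 together with the law of the leaf colors.

PROPOSITION 1. *In the setting of Theorem 1, with $A=a+c$, the composition is a Lévy$(\psi,A)$ forest whose leaves are independently black with probability $\psi(a)/\psi(A)$.*

PROOF. Let $g_k$, $T_G$ and $h_k$, $T_H$ belong to Lévy$(\psi_a,c)$ and Lévy$(\psi,A)$, respectively. By (1) and (6), $f_k^S=g_k=h_k$ for all $k\ge1$ and all nonempty $S$. Also
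$$\alpha_*=\psi'(a)+2bc+\int xe^{-ax}(1-e^{-cx})\,\Pi(dx)=\psi'(A)=\psi_a'(c),$$
so $T_*=T_G=T_H$. Equation (4) for $\gamma$ supplies exactly the term $S=\varnothing$ missing from (7). Hence $\zeta+\gamma=T_H\otimes h_k\otimes(\zeta+\gamma)^{\otimes k}$ for $k\ge2$.

For $k=0$ we get $T_H$ with weight $\psi(a)$ for a black leaf and $\psi(A)-\psi(a)$ for a red leaf. These are the equations (4) of the independently colored Lévy$(\psi,A)$ forest. Their solution is unique, and Lemma 1 finishes the proof. □

Both factors can be recovered from the colored composition. In particular $\mathcal F$ is the subforest spanned by the black leaves, where a vertex left with one subbranch becomes a bead if its width is positive and disappears otherwise.

COROLLARY 1. *For every $\psi$ there is a process $(\mathcal F^a)_{a>0}$ with $\mathcal F^a\sim$ Lévy$(\psi,a)$ and independent growth increments. That is, for $a<A$ we have $\mathcal F^A=\mathcal F^a\circ\mathcal F^{a,A}$ a.s., where $\mathcal F^{a,A}\sim$ Lévy$(\psi_a,A-a)$ is independent of $(\mathcal F^z)_{z\le a}$.*

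PROOF. Give the leaves of a Lévy$(\psi,A)$ forest independent labels in $(0,A]$ with distribution function $\psi(\cdot)/\psi(A)$. Call a leaf black if its label is at most $a$. Given the colored forest, the black labels are i.i.d. with distribution function $\psi(\cdot)/\psi(a)$. By Proposition 1, the black leaves therefore span a labeled Lévy$(\psi,a)$ forest, and the red forest is an independent Lévy$(\psi_a,A-a)$ forest. So the labeled laws for $A=1,2,\dots$ are consistent, and Kolmogorov's extension theorem applies. Let $\mathcal F^a$ be spanned by the leaves with labels at most $a$. □

By (2), erasing widths and the plane order gives the growth process of [7], at time $\psi(a)$.

**3. The Lévy–Khintchine form from a single composition.** We work in the setting of Theorem 2. The proof of Proposition 1 rested on the identity
$$f_k^S=h_k\qquad\text{for all }k\ge1\text{ and all nonempty }S\subseteq\{1,\dots,k\}.\tag{8}$$
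We first solve (8), and then derive it from each of (ii) and (iii). Note that if $\zeta$ and $\gamma$ are not proportional, then the products $(\zeta,\gamma)^S$ with a given number of factors are linearly independent.

LEMMA 4. *If (8) holds, then $\mathcal F\sim$ Lévy$(\psi,a)$ and $\mathcal H\sim$ Lévy$(\chi,A)$ for branching mechanisms with $\chi(z)=\psi(z)+(m_F-m_H)z$.*

PROOF. On $\{x>0\}$, the equality $f_2^{\{1\}}=f_2^{\{2\}}$ says that
$$f_1(dx;dy_1)\,dy_2=f_1(dx;dy_2)\,dy_1$$
for $y_1\le y_2$. Exchanging $y_1$ and $y_2$ exchanges the two sides, so this holds for all $y_1,y_2\in[0,x]$. Integrating out $y_2$ gives $xf_1(dx;dy)=f_1(dx;[0,x])\,dy$. Thus $f_1=e^{-ax}\Pi(dx)\,dy$ for some measure $\Pi$ on $(0,\infty)$.

Taking $S=\{1\}$ in (8) shows that $h_k$, $k\ge1$, has the form (1) with $A$ in place of $a$. Taking $S=\{1,\dots,k\}$ gives $f_k=e^{cx}h_k$, which is (1). Moreover,
$$\int(x\wedge1)xe^{-ax}\,\Pi(dx)<\infty,\qquad 2ba+\int x(1-e^{-ax})\,\Pi(dx)=\sum_{k\ge2}ka^{k-1}|f_k|\le\alpha_F,$$
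so $\int(x\wedge x^2)\,\Pi(dx)<\infty$.

Define $\psi$ and $\chi$ from $b$ and $\Pi$, with linear coefficients $-m_F$ and $-m_H$. The number $f_0$ is determined by $a$, $m_F$ and $(f_k)_{k\ge2}$, so (2) gives $f_0=\psi(a)$. Likewise $h_0=\chi(A)$. □

The next proof uses the classical first moment calculation along an ancestral line; compare [12].

LEMMA 5. *If $m_F=m_H$, then (8) holds.*

PROOF. Suppose first that $\zeta$ and $\gamma$ are proportional. A decorated tree then has the law of a tree of $\mathcal H$. So $m_H$ is obtained by summing, over the ways in which the decorated trunk can end, the rate multiplied by $k-1$. Each red tree adds one subbranch, and a loop of width $x$ receives $cx$ red trees on average. Since the perimeter is positive,
$$m_H=m_F+2bc+c\sum_{k\ge1}a^{k-1}\int x\,f_k(d\sigma)>m_F,$$
a contradiction. Hence $\zeta$ and $\gamma$ are not proportional.

Consider a point at height $s$ in a tree, where loops do not count toward height. To each bead or branch point on its ancestral line associate the *view* $(\sigma,j,(t_i)_{i\ne j})$. This records the type $\sigma\in V_k$, the index $j$ of the subbranch followed, and the other subtrees. Define two measures on views by setting, for each $k\ge1$ and $j\le k$,
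$$\pi=h_k\otimes\eta^{\otimes(k-1)},\qquad\pi_*=\sum_{S\ni j}f_k^S\otimes(\zeta,\gamma)^{S\setminus\{j\}},$$
with factors indexed by $i\ne j$.

In a tree of $\mathcal H$, the expected number of points at height $s$ whose ancestral branch points have heights $s_1<\dots<s_n$ and views $\xi_1,\dots,\xi_n$ is $e^{-\alpha_Hs}\prod_ids_i\,\pi(d\xi_i)$. The beads along the line form an independent Poisson process. The mass of $\pi$ on $\{k\ge2\}$ is $\alpha_H+m_H$. Thus the mean measure of ancestral lines is $e^{m_Hs}$ times the law of a Poisson process of views on $(0,s)$ with rate $\pi$.

Apply the same formula to a tree of $\mathcal F$, and then decorate it. By marking and superposition, as in Lemma 3, the mean measure of the ancestral lines of black points is $e^{m_Fs}$ times the law of a Poisson process with rate $\pi_*$.

Let $D$ be a set of views of finite measure under $\pi+\pi_*$, and let $w>0$. Weight each point at height $s$ by $w^N$, where $N$ is the number of its views in $D$. Since $\zeta\le\eta$, and the black points are only some of the points,
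$$a\exp\big(s(m_F+(w-1)\pi_*(D))\big)\le A\exp\big(s(m_H+(w-1)\pi(D))\big).$$
Letting $s\to\infty$ gives $(w-1)\pi_*(D)\le(w-1)\pi(D)$. As $w-1$ can have either sign, $\pi_*(D)=\pi(D)$. Both measures are $\sigma$-finite, so $\pi_*=\pi$. Now expand $\eta=\zeta+\gamma$ in $\pi$ and compare coefficients. This gives $f_k^S=h_k$ whenever $j\in S$, and $j$ is arbitrary. □

PROOF OF THEOREM 2. Assume (i). By Theorem 1, $m_F=m_H=-\psi'(0)$, which is (ii). Positive perimeter makes $\psi$ strictly convex, so $m_G=-\psi'(a)<m_H$, which gives (iii).

Assume (ii). By Lemmas 5 and 4, $\mathcal F\sim$ Lévy$(\psi,a)$ and $\mathcal H\sim$ Lévy$(\psi,A)$. Theorem 1 and the uniqueness in Lemma 2 identify the law of $\mathcal G$, and (i) follows.

Assume (iii), with $\mathcal G\sim\mathrm{GW}(c,g)$. Then $\zeta$ and $\gamma$ are not proportional. By (4) and (7), for $k\ge2$ the equation $\eta=\zeta+\gamma$ becomes
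$$T_H\otimes h_k\otimes\sum_S(\zeta,\gamma)^S=T_*\otimes\sum_{S\ne\varnothing}f_k^S\otimes(\zeta,\gamma)^S+T_G\otimes g_k\otimes\gamma^{\otimes k}.$$
Hence $T_H\otimes h_k=T_*\otimes f_k^S$ for all nonempty $S$. By positive perimeter, some $f_k^S$ with $k\ge2$ is nonzero, so $T_*$ is a multiple of $T_H$. Comparing the marginals in $\ell$ gives $\alpha_*=\alpha_H$ and $T_*=T_H$. In particular $e^{-cx}f_1=h_1$, and (8) follows. In Lemma 4 we now have $\chi'(A)=\alpha_H=\alpha_*=\psi'(A)$, which is (ii). □

The loops in Corollary 1 cannot be avoided by choosing a different coupling.

COROLLARY 2. *Let $\Pi\ne0$ and $0<a<A$. Let $\mathcal F$ and $\mathcal H$ be Lévy$(\psi,a)$ and Lévy$(\psi,A)$ forests with their widths erased. Then no independent $\mathcal G$ satisfies $\mathcal F\circ\mathcal G\sim\mathcal H$ for the composition of* [13].

PROOF. Both forests have Malthusian parameter $-\psi'(0)$. By Theorem 2, $\mathcal F$ would be a thin Lévy forest, hence binary. But $\Pi\ne0$ gives $f_3>0$. □

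**4. All compositions of Galton–Watson forests.** Let $\mathcal F\sim\mathrm{GW}(a,f)$ and $\mathcal H\sim\mathrm{GW}(A,h)$, with arbitrary widths, $b\ge0$ and $c=A-a>0$. Put $\kappa=\alpha_*-\alpha_H$. Define finite measures on $V_k$ by $P_0=f_0$ and
$$P_k(r_1,\dots,r_k)=\sum_{S\ne\varnothing}\ \prod_{i\in S}r_i\prod_{i\notin S}(1-r_i)\ f_k^S,\qquad k\ge2,\quad r_i\in[0,1].$$

PROPOSITION 2. *There is an independent forest $\mathcal G$ with $\mathcal F\circ\mathcal G\sim\mathcal H$ if and only if*

(a) *$e^{-cx}f_1=ph_1$ for a function $0\le p\le1$ with $d:=\int(1-p)\,dh_1\le\kappa$, and*

(b) *there are $0\le u\le v\le1$ with $\kappa u=0$ such that $uh_k\le P_k(r_1,\dots,r_k)\le vh_k$ for all $k\ne1$ and all $r_1,\dots,r_k\in\{u,v\}$.*

PROOF. Under (a), formula (5) gives $T_*=WT_H$, where
$$W(\ell,\omega)=e^{-(\kappa-d)\ell}\prod_{\sigma\in\omega}p(\sigma)\in[0,1],\qquad\int W(\ell,\omega)\,B_\ell^{h_1}(d\omega)=e^{-\kappa\ell}.\tag{9}$$

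*Necessity.* By Lemmas 1 and 2, $\eta=\zeta+\gamma$. For $k=0$ this gives $f_0T_*\le h_0T_H$. Let $D\subseteq V_1$ have widths bounded away from zero, and let $w\ge0$. Integrate $w^N$, where $N$ counts the beads with types in $D$, and let $\ell\to\infty$. We get
$$(w-1)\int_De^{-cx}f_1(d\sigma)\le\kappa+(w-1)h_1(D).$$
Letting $w\to\infty$ shows that $e^{-cx}f_1\le h_1$, and $w=0$ then gives $d\le\kappa$. This is (a).

Let $r=d\zeta/d\eta\in[0,1]$, so that $\gamma=(1-r)\eta$. Let $u$ and $v$ be the essential infimum and supremum of $r$. For $k\ne1$ and measurable $D\subseteq V_k$, equations (4) and (7) give
$$\int_Dr(\ell,\omega,\sigma,t_1,\dots,t_k)\,h_k(d\sigma)=W(\ell,\omega)\,P_k(r(t_1),\dots,r(t_k))(D)$$
almost everywhere for $T_H\otimes\eta^{\otimes k}$. The left side lies a.e. between $uh_k(D)$ and $vh_k(D)$. The right side is a continuous function of $W,r(t_1),\dots,r(t_k)$, which are independent under the normalized product measure. So the bounds persist when each variable is replaced by any point in the support of its law.

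The support for $r(t_i)$ contains $u$ and $v$. By (9) with $\ell\to0$, the support for $W$ contains $1$. This gives the inequalities in (b). If $\kappa>0$, then (9) with $\ell\to\infty$ shows that it also contains $0$, and the case $k=0$ gives $u=0$.

*Sufficiency.* Each $P_k$ is affine in every variable, so (b) extends to all $r_i\in[u,v]$. On that cube $P_k$ is thus absolutely continuous with respect to $h_k$. A density $R_k(r_1,\dots,r_k;\sigma)$ is obtained by replacing each $f_k^S$ with the density of its absolutely continuous part, and $R_0=f_0/h_0$. For $h_k$-a.e. $\sigma$, this density lies in $[u,v]$ at the corners of the cube, and hence throughout.

Define $r$ almost everywhere for $\eta$, by induction on the number of leaves, through
$$r(t)=W(\ell,\omega)\,R_k(r(t_1),\dots,r(t_k);\sigma).\tag{10}$$
Its values stay in $[u,v]$, because either $u=0$, or $\kappa=0$ and $W=1$ a.e. Put $\zeta'=r\eta$ and $\gamma=(1-r)\eta$. By (4) and (10), the pair $(\zeta',\gamma)$ satisfies (7) with the constant $c=A-a$.

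It remains to show that $c':=|\gamma|$ equals $c$. Let $\zeta$ be the actual decoration of $\varphi$ by $\gamma$. It has mass $a$ and satisfies (7) with $c'$ in place of $c$. If $c'>c$, the monotonicity in Lemma 3 and induction on the number of leaves give $\zeta\le\zeta'$. Then $a\le|\zeta'|=A-c'<a$, which is impossible. If $c'<c$, we get in the same way $a\ge A-c'>a$. So $c'=c$, whence $\zeta=\zeta'$ and $\zeta+\gamma=\eta$. By Lemma 1, the Poisson forest with intensity $\gamma$ is the required $\mathcal G$. □

PROOF OF THEOREM 3. For thin forests and $b=1$ we have $\alpha_*=\alpha_F+2c$, and (a) reduces to $\kappa\ge0$. Also $P_k=f_kr_1\cdots r_k$ for $k\ne2$, and $P_2=r_1+r_2+(f_2-2)r_1r_2$. So (b) is the stated condition. The last assertion is Lemma 2. □

Multiple branching is therefore possible even without loops. For example, take $a=1$, $(f_0,f_2,f_3)=(24,1,1)$ and $A=2$, $(h_0,h_2,h_3)=(30,2,1)$, with all other weights zero. Then $\kappa=5$ and (3) holds with $v=1$. The binary forests themselves also have more factors than those found in [13].

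COROLLARY 3. *Let $b=1$, let $0\le\lambda<\theta$, and let $\mathcal F\sim\mathrm{GW}(a,f)$ be thin with $a<\theta-\lambda$. There is an independent $\mathcal G$ with $\mathcal F\circ\mathcal G\sim\mathrm{binary}(\lambda,\theta)$ if and only if $f_k=0$ for $k\ge3$ and*
$$f_2\le1,\qquad f_0\le\theta^2-\lambda^2,\qquad\alpha_F\ge2(a+\lambda).$$

PROOF. Here $h_0=\theta^2-\lambda^2$, $h_2=1$ and $\kappa=\alpha_F-2(a+\lambda)$. The upper bounds in Theorem 3 give $0<f_0\le vh_0$, then $f_k=0$ for $k\ge3$, and $f_2v\le2v-1\le v$. Conversely, take $u=0$ and $v=1$. □

For instance, let $\lambda=0$ and $f_2=0$, with $f_0=2a^2\le\theta^2$. Then $\mathcal F$ consists of single branches, and (10) becomes $r(t)=r(t_1)+r(t_2)-2r(t_1)r(t_2)$. To obtain $\mathcal G$, mark the leaves of a binary$(0,\theta)$ forest independently with probability $2a^2/\theta^2$, and keep the trees with an even number of marks.

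We can also describe the case excluded in Theorem 2(iii), in which the trees of $\mathcal G$ and $\mathcal H$ have the same law. Then $r$ is the constant $a/A$. By the proof of Proposition 2, this happens exactly when (a) and (b) hold with $u=v=a/A$. It reverses a pruning of the kind studied by Aldous and Pitman [2]. Thus, for $\mathcal F$ of positive perimeter, these prunings and Theorem 1 are the only compositions in which all three forests are GW forests.

**5. Characterization of the Brownian rule.** Under leaf coloring, there are growing families of Bellman–Harris forests with nonexponential branch lengths [4]. We show that in the critical case independent increments exclude them. The argument adapts Lemma 5, counting generations instead of height.

PROOF OF THEOREM 4. Sufficiency is Theorem 1 with $\psi(z)=z^2$. For necessity, let $(p_k)$ and $(q_k)$ be the offspring laws of $\mathcal F$ and $\mathcal H=\mathcal F\circ\mathcal G$, and let $L$ and $L'$ have their respective branch length laws. Lemmas 1 and 2 apply and give $\eta=\zeta+\gamma$ with $c>0$. The expected number of leaves is infinite under $\varphi$, hence under $\eta$. So $(q_k)$ also has mean one.

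Let $\rho=\mathbb Ee^{-2cL}\in(0,1)$ be the probability that a black branch receives no red tree. The trunk of a decorated tree has on average $\rho+2(1-\rho)>1$ subbranches. Therefore $\zeta/a\ne\eta/A$, and $\zeta$ and $\gamma$ are linearly independent.

For each branch except the last on the path from the root to a leaf, record $\xi=(\ell,k,j,(t_i)_{i\ne j})$, its length and the view at its top. For a function $w\ge0$, let $N_w(t)$ be the sum over the leaves of $t$ of the product of the $w(\xi)$ along the path. Let $\pi$ now denote the law of $\xi$ when, independently, $\ell\sim L'$, the pair $(k,j)$ has probability $q_k$ for $1\le j\le k$, and the $t_i$ have law $\eta/A$. Summing over generations,
$$\eta(N_w)=Aq_0\sum_{n\ge0}\pi(w)^n.$$

Consider next a black branch on the path to a black leaf, ending in a black branch point. Given its length $L$, it is cut by a Poisson$(2cL)$ number $M$ of red roots into branches with records $\xi_0,\dots,\xi_M$. The first $M$ records have $k=2$, uniform $j$, and a side tree of law $\gamma/c$. In the last, $(k,j)$ has weight $p_k$ and the side trees have law $\zeta/a$. Given $M$, these views are independent of each other and of the lengths. Counting only the black leaves whose last black branch receives no red tree, we find
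$$\eta(N_w)\ge ap_0\rho\sum_{n\ge0}\Big(\mathbb E\prod_{i=0}^Mw(\xi_i)\Big)^n.$$
If $g$ is bounded and $\pi(g)<0$, then $\pi(e^{\varepsilon g})<1$ for small $\varepsilon>0$. With $w=e^{\varepsilon g}$ both series then converge, so
$$\mathbb E\exp\Big(\varepsilon\sum_{i=0}^Mg(\xi_i)\Big)<1.\tag{11}$$

Since $\gamma/c\ne\eta/A$, there are a set $D$ of trees and a number $\beta$ with $\eta(D)/A<\beta<\gamma(D)/c$. Let $g+\beta$ be the indicator that $k=2$ and the side tree lies in $D$. Then $\pi(g)<0$. By (11) and Jensen's inequality given $M$,
$$\mathbb E\exp\big(\varepsilon M(\gamma(D)/c-\beta)-\varepsilon\big)<1.$$
Hence $\mathbb EM<\infty$, and $\pi'=\mathbb E\sum_{i=0}^M\delta_{\xi_i}$ is a finite measure.

By (11) and Jensen's inequality again, $\pi(g)<0$ implies $\pi'(g)<0$ for all bounded $g$. Apply this to $\pm(g-\pi(g))-\varepsilon$ and let $\varepsilon\downarrow0$. It follows that $\pi'=C\pi$, where $C=1+\mathbb EM$.

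Restrict this identity to $\{\ell>s,\ k=2,\ j=1\}$. The last piece of a black branch is longer than $s$ with probability $e^{-2cs}\mathbb P(L>s)$. The expected number of other pieces longer than $s$ is $2ce^{-2cs}\mathbb E(L-s)^+$, and each has $j=1$ with probability $1/2$. So, as measures in the side tree,
$$e^{-2cs}\Big(\frac{p_2}{a}\,\mathbb P(L>s)\,\zeta+\mathbb E(L-s)^+\,\gamma\Big)=\frac{Cq_2}{A}\,\mathbb P(L'>s)\,(\zeta+\gamma).$$
By linear independence, for all $s\ge0$,
$$\frac{p_2}{a}\,\mathbb P(L>s)=\int_s^\infty\mathbb P(L>z)\,dz=\frac{Cq_2}{A}\,e^{2cs}\,\mathbb P(L'>s).$$
At $s=0$ this shows $p_2,q_2>0$. The first equality makes $L$ exponential, and the second then makes $L'$ exponential.

So $\mathcal F$ and $\mathcal H$ are GW forests with $m_F=m_H=0$, and Theorem 2 gives $\mathcal F\sim$ Lévy$(\psi,a)$ and $\mathcal G\sim$ Lévy$(\psi_a,c)$. As $\mathcal F$ is thin and critical, $\psi(z)=z^2$. This is the assertion, with $\mu=a$ and $\theta=A$. □
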